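\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\Sw}{\mathbf{Sw}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\hor}{\mathsf{hor}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Ack}{\textsc{Ackermann}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\pe}{\mathrel{{+}{=}}}
\newcommand{\me}{\mathrel{{-}{=}}}

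\begin{document}

\title[Switching Mealy Machines]{Switching Mealy Machines:\\ Undecidability and Complexity of Trace Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Switching Mealy machines are the effectful machines built from coins, Gaussian noise, and affine maps on real registers that are never tested. We prove that their trace equivalence is undecidable, already when one fair coin chooses between two integer matrices. Equality of single transitions is decidable, yet no effective proof system is sound and complete for traces. When the matrices are determined by visible letters, and hidden modes select only offsets and covariances, trace equivalence is decidable and Ackermann-complete. In general, machines of a given size that agree for a certain finite number of steps agree forever, but this number has no computable bound. Without Gaussian noise, bisimilarity is decidable.
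\end{abstract}

\maketitle

\section{Introduction}

At each tick of a clock, a Mealy machine reads an input, writes an output, and updates its state. Bonchi, Di Lavore and Román~\cite{BDR} let the transition be a morphism in a general theory of processes, and they compare the resulting \emph{effectful machines} in two ways. \emph{Bisimilarity} asks for a correspondence between states; they characterize it by the axioms of uniform feedback. \emph{Trace equivalence} asks only for the same observable behaviour; for well-behaved commutative effects, they characterize it as equality of causal processes.

The second characterization consists of infinitely many equations, one for each running time. Suppose that equality of transitions can be decided, or has a complete calculus. Can the same be done for traces?

The answer is positive for finite probabilistic automata~\cite{Tzeng,SW} and for linear machines over a field~\cite{BSZ}. It is negative when a machine can test an integer register, because it can then run a counter program. This paper settles the case in between, where probability is combined with linear registers and the registers are never tested.

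\paragraph{\bf Switching machines}
A switching machine has a finite mode and a vector of real registers. Its mode and input letter determine a random choice of a next mode, an output letter, and an affine map. The map is applied to the registers and real inputs, and Gaussian noise is added. Such machines are known in control theory as Markov jump linear systems~\cite{CFM} and in statistics as regime-switching models~\cite{Hamilton}. They also form a test-free fragment of probabilistic dataflow languages~\cite{Baudart}. Their transitions are conditional Gaussian mixtures, which have a decidable equality and a complete diagrammatic calculus~\cite{TPSZ}.

There are reasons to expect their trace equivalence to be decidable. Control never depends on the registers. The moments of each order obey linear recurrences, and the moments determine the trace. Hilbert's basis theorem even shows that finitely many ticks suffice to compare two machines of a given size. We prove that the problem is nevertheless undecidable.

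\paragraph{\bf Example: a one-time pad for a parity}
Toss $n$ fair coins $\beta_1,\dots,\beta_n$ and publish the integer $\gamma_1\beta_1+\dots+\gamma_n\beta_n$. Does it leak the parity of the coins? If some coefficient $\gamma_t$ is zero, then $\beta_t$ acts as a one-time pad and nothing leaks. If no coefficient is zero, something always leaks (Lemma~\ref{lem:parity}). Thus, a difference between two distributions can certify that $n$ numbers are all nonzero.

Now let $e$ be a number known to lie between $0$ and $n$, and take $\gamma_t=e-t$. The parity leaks exactly when $e=0$. A machine can compute $\sum_t\beta_t(e-t)$ by linear updates, even though it learns $e$ only after tossing the coins. This gives one test for zero, and one is enough.

\subsection{Contributions}

Our first main result is that trace equivalence of switching machines is $\Pi^0_1$-complete (Theorem~\ref{thm:undecidable}). The hard instances have no inputs, one mode, and one real output. They ask whether a random product of two integer matrices is symmetric in law. It follows that no recursively enumerable proof system captures trace equivalence; in particular, uniformity is incomplete even if stochastic homomorphisms are allowed (Corollary~\ref{cor:axioms}). Undecidability persists under contracting dynamics and Gaussian observation noise (Corollary~\ref{cor:robust}).

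Our second main result is a decision procedure for \emph{overt} machines, in which the matrix applied at each tick is determined by the visible letters. Modes, offsets and covariances may all be hidden. Trace equivalence of overt machines is \Ack-complete (Theorem~\ref{thm:overt}).

Two further results complete the picture. For each size, there is a finite horizon beyond which no new difference between machines can appear (Theorem~\ref{thm:horizon}), and it has no computable bound (Corollary~\ref{cor:horizon}). Bisimilarity is decidable on a class that contains the hard instances for traces (Proposition~\ref{prop:bisim}).

\subsection{Related work}

\paragraph{\bf Machines and traces}
We use the machines and causal traces of Bonchi, Di Lavore and Román~\cite{BDR}. Carette, de Visme and Perdrix~\cite{CVP} prove completeness of a calculus for stateful processes that contains a coinduction principle, and Comfort and de Felice~\cite{CdF} build a general semantics from finite observations. Corollary~\ref{cor:axioms} shows that, over switching kernels, infinitary reasoning about traces cannot be replaced by finite, checkable proofs.

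\paragraph{\bf Probabilistic equivalence}
Equivalence is decidable in polynomial time for finite probabilistic automata~\cite{Tzeng} and for hidden Markov models with suitable continuous observations~\cite{DK}. In these models, real values are not carried from one tick to the next. For test-free probabilistic loops, moments of each fixed order can be computed~\cite{BKS}; see also~\cite{MMK} on moment invariants. We know of no earlier result on equality of the full distributions for machines with both hidden modes and linear registers. Classical undecidability results on matrix products, such as mortality~\cite{Paterson}, hold in a fixed dimension. Our problem is decidable for each fixed size, so it needs a different kind of reduction.

\paragraph{\bf The Hilbert method}
Descending chains of algebraic sets are used by Müller-Olm and Seidl~\cite{MOS} to analyse programs with disequality guards. Benedikt, Duff, Sharad and Worrell~\cite{BDSW} use them to show that zeroness of polynomial automata is Ackermann-complete. From these works we borrow the chain argument, its complexity analysis, and the encoding of disequality guards as factors of a product. The idea of testing for zero with a polynomial of growing degree that vanishes on $1,\dots,n$ comes from Boiret, Piórkowski and Schmude~\cite{BPS}, whose registers hold polynomials and support substitution. What we add is a way of obtaining such a test from coins and linear maps alone, and a rank argument that gives algebraic chains for transforms of Gaussian mixtures.

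\subsection{Synopsis}
Section~\ref{sec:machines} defines switching machines and a formal transform of their traces. Section~\ref{sec:horizons} treats finite horizons and bisimilarity. Section~\ref{sec:undecidable} proves undecidability, and Section~\ref{sec:overt} determines the complexity for overt machines.

\section{Switching Machines}\label{sec:machines}

We write $\Gauss(m,\Sigma)$ for the Gaussian measure with mean $m$ and positive semidefinite covariance $\Sigma$. Degenerate covariances are allowed, and $\Gauss(m,0)$ is the Dirac measure $\delta_m$.

\subsection{Switching kernels and their machines}

\begin{defi}[Switching kernel]
Let $Q$ and $Q'$ be finite nonempty sets. A \emph{switching kernel} $Q\times\R^d\to Q'\times\R^{d'}$ is presented by giving, for each $q\in Q$, a finite list of \emph{branches} $(p,q',L,m,\Sigma)$ whose weights $p$ are positive and sum to one. It sends $(q,x)$ to the measure
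\[
\textstyle\sum p\;\delta_{q'}\otimes\Gauss(Lx+m,\Sigma).
\]
We call $L$ the \emph{linear part} of a branch and $m$ its \emph{offset}.
\end{defi}

Switching kernels are closed under composition and tensor, and they include copying and discarding. They form a copy-discard category $\Sw$ of Markov kernels. Taking the deterministic kernels as values gives an effectful triple, whose machines in the sense of~\cite{BDR} are the following.

\begin{defi}[Switching machine]
A \emph{switching machine} from $X=\mathcal A\times\R^{\din}$ to $Y=\mathcal B\times\R^{\dout}$ consists of a state space $U=Q\times\R^d$ and switching kernels $i\colon I\to U$ and $f\colon U\otimes X\to U\otimes Y$, where $I$ is a point. Explicitly, it has
\begin{itemize}
\item \emph{initial branches} $(p,q,m,\Sigma)$; and
\item for each mode $q\in Q$ and letter $a\in\mathcal A$, \emph{transition branches} $(p,q',b,L,m,\Sigma)$, with $q'\in Q$, $b\in\mathcal B$ and $L\colon\R^{d+\din}\to\R^{d+\dout}$.
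\end{itemize}
Its \emph{size} is the maximum of $|Q|$, $|\mathcal A|$, $|\mathcal B|$, $d$, $\din$, $\dout$ and the total number of branches. It is \emph{atomic} if all its covariances are zero.
\end{defi}

The size does not depend on the numerical coefficients. In decision problems, these coefficients are rational and written in binary.

Fix a word $w=(a_1,b_1)\cdots(a_n,b_n)$ and real inputs $u\in(\R^{\din})^n$. A \emph{$w$-path} $\pi$ is an initial branch followed by $n$ transition branches with matching modes, where the $t$-th one reads $a_t$ and writes $b_t$. Let $p_\pi$ be the product of its weights. Along $\pi$, the real outputs are an affine function of $u$ and of independent Gaussian vectors. Their joint law is therefore of the form $\Gauss(L_\pi u+m_\pi,\Sigma_\pi)$. The entries of $L_\pi$, $m_\pi$ and $\Sigma_\pi$ are polynomials in the coefficients of the machine.

\begin{defi}[Trace]
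The \emph{trace} of a switching machine $M$ is the family of measures
\[
\Tr_w(M)(u)=\sum_{w\text{-paths }\pi}p_\pi\,\Gauss(L_\pi u+m_\pi,\Sigma_\pi).
\]
Two machines with the same inputs and outputs \emph{agree up to $n$} if these measures coincide for all $u$ and all $w$ of length at most $n$. They are \emph{trace equivalent} if they agree up to every $n$.
\end{defi}

\begin{rem}
This is the causal trace of~\cite[Section~6]{BDR}. Atomic machines are also machines over finitely supported distributions, where effectful streams are isomorphic to causal processes~\cite[Section~7]{BDR}. For them, trace equivalence is equality of effectful streams over that category.
\end{rem}

\begin{defi}[Overt machine]
A switching machine is \emph{overt} if there are matrices $L_{a,b}$ such that every branch reading $a$ and writing $b$ has linear part $L_{a,b}$.
\end{defi}

\begin{exa}
Finite stochastic machines and linear Gaussian machines are overt. So is a linear filter driven by a hidden Markov model with Gaussian emissions, and it remains overt if its matrices are scheduled by the input letters. Overt machines are not closed under composition, because composition hides the intermediate letters. The machines in Theorem~\ref{thm:undecidable} consist of a coin followed by a deterministic overt machine.
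\end{exa}

\subsection{Exponential sums}

Let $\G$ be the group algebra of $(\R,+)$. Its elements are finite formal sums $\sum_j c_jz^{r_j}$ with $c_j,r_j\in\R$. It is an integral domain, since leading terms multiply. We write $\K$ for its field of fractions.

\begin{defi}[Transform]
The \emph{transform} of a finite real combination $\mu=\sum_jc_j\Gauss(m_j,\Sigma_j)$ is the $\G$-valued function
\[
\widehat\mu(\xi)=\sum_jc_j\,z^{\langle\xi,m_j\rangle+\frac12\langle\xi,\Sigma_j\xi\rangle}.
\]
\end{defi}

Setting $z=\exp(1)$ gives the moment generating function. The next lemma is a form of the classical identifiability of Gaussian mixtures~\cite{YS}. It shows that the transform depends only on the measure and determines it.

\begin{lem}\label{lem:transform}
Suppose that the pairs $(m_j,\Sigma_j)$ are distinct. Then $\mu=0$ if and only if all $c_j$ are zero, if and only if $\widehat\mu(\xi)=0$ for all $\xi$.
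\end{lem}
\begin{proof}
If all $c_j$ are zero, the other two conditions hold. Otherwise, drop the zero terms. The polynomials $P_j(\xi)=\langle\xi,m_j\rangle+\frac12\langle\xi,\Sigma_j\xi\rangle$ are distinct, so they take distinct values at some $\xi$. There, $\widehat\mu(\xi)\neq0$. The polynomials $t\mapsto P_j(t\xi)$ are also distinct, and they vanish at $0$. Hence one of the functions $\exp P_j(t\xi)$ dominates the others as $t\to\infty$. The integral $\int\exp(t\langle\xi,y\rangle)\,d\mu(y)=\sum_jc_j\exp P_j(t\xi)$ is then not identically zero, so $\mu\ne0$.
\end{proof}

\begin{cor}\label{cor:bounded}
Equality of switching kernels is decidable. Agreement up to $n$ is decidable in time elementary in $n$ and the length of the input, and in polynomial time when $n$ and the size are fixed.
\end{cor}
\begin{proof}
Finitely many distinct affine maps take distinct values at some point. By Lemma~\ref{lem:transform}, two traces therefore coincide at $w$, for all $u$, exactly when each triple $(L_\pi,m_\pi,\Sigma_\pi)$ receives the same total weight from both machines. We check this by listing the words and the paths. The same argument applies to the branches of a kernel.
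\end{proof}

An \emph{exponential sum} is a function $E(s,\omega)=\sum_{j=1}^Jc_j(s,\omega)\,z^{P_j(s,\omega)}$, where the $c_j$ and $P_j$ are real polynomials in two tuples of variables. Because $z$ is formal, its zero set is algebraic.

\begin{lem}\label{lem:zeros}
Suppose that the $c_j$ and $P_j$ have degree at most $\delta$. Then $\{s\mid E(s,\omega)=0\text{ for all }\omega\}$ is the zero set of a real polynomial of degree at most $4\delta J^J$.
\end{lem}
\begin{proof}
For a partition $\Pi$ of $\{1,\dots,J\}$, let
\[
h_\Pi=\sum_{C\in\Pi}\Bigl(\bigl(\textstyle\sum_{j\in C}c_j\bigr)^2+\sum_{j,j'\in C}(P_j-P_{j'})^2\Bigr).
\]
If some $h_\Pi$ vanishes at $(s,\omega)$, then so does $E$. Conversely, if $E$ vanishes there, then so does $h_\Pi$ for the partition that groups equal exponents. Thus $E$ has the same zeros as $h=\prod_\Pi h_\Pi$, which has degree at most $2\delta J^J$. Regard $h$ as a polynomial in $\omega$, and take the sum of the squares of its coefficients.
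\end{proof}

Both of our lower bounds use the example from the introduction.

\begin{lem}[Parity]\label{lem:parity}
Let $\gamma_1,\dots,\gamma_n$ be integers and $\beta_1,\dots,\beta_n$ independent fair bits. Put $S=(-1)^{\sum_t\beta_t}$ and $R=\sum_t\beta_t\gamma_t$. Then
\[
\sum_{r}\bigl(\Pr(S=1,R=r)-\Pr(S=-1,R=r)\bigr)z^r=2^{-n}\prod_{t=1}^n(1-z^{\gamma_t}).
\]
In particular, $(S,R)$ and $(-S,R)$ have the same law if and only if some $\gamma_t$ is zero.
\end{lem}
\begin{proof}
Expand the product. For the last statement, use that $\G$ is an integral domain.
\end{proof}

\section{Finite Horizons and Bisimilarity}\label{sec:horizons}

This section draws two consequences of Hilbert's basis theorem, in the form that every descending chain of real algebraic sets is eventually constant.

\begin{thm}[Finite horizon]\label{thm:horizon}
For every $\kappa$ there is a least number $\hor(\kappa)$ with the following property: any two switching machines of size at most $\kappa$, with real coefficients, that agree up to $\hor(\kappa)$ are trace equivalent. For each fixed $\kappa$, trace equivalence of machines of size at most $\kappa$ is decidable in polynomial time.
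\end{thm}
\begin{proof}
The \emph{shape} of a machine is what remains after forgetting the coefficients $p$, $L$, $m$ and $\Sigma$ of its branches. Up to renaming, there are finitely many shapes of size at most $\kappa$. Fix two of them, and collect the coefficients of both in a vector $s$.

For each word $w$, the difference of the transforms of the two traces is an exponential sum in $s$ and $\omega=(u,\xi)$. By Lemma~\ref{lem:zeros}, the vectors $s$ for which it vanishes for all $\omega$ and all $|w|\le n$ form an algebraic set. These sets decrease with $n$, so they are eventually constant. When $s$ presents a pair of machines, it lies in the $n$-th set exactly when they agree up to $n$, by Lemma~\ref{lem:transform}. This gives the horizon, and Corollary~\ref{cor:bounded} gives the last statement.
\end{proof}

The proof gives no way of recognizing that the chain has stopped, since two consecutive sets may be equal while a later one is smaller. For bisimilarity, this cannot happen.

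\begin{defi}[Bisimilarity]
A relation between the state spaces of two atomic machines is a \emph{bisimulation} if, for each related pair and each input, the two transitions have a coupling concentrated on pairs with equal outputs and related next states. The machines are \emph{bisimilar} if their initial distributions have a coupling concentrated on a bisimulation.
\end{defi}

This is the notion of Larsen and Skou~\cite{LS}, which is the probabilistic instance of the one in~\cite{BDR}.

\begin{prop}\label{prop:bisim}
Bisimilarity of atomic switching machines is decidable.
\end{prop}
\begin{proof}
For a relation $\mathcal R$, let $\Phi(\mathcal R)$ be the set of pairs of states that satisfy the coupling condition with respect to $\mathcal R$. Call $\mathcal R$ algebraic if it is an algebraic set for each pair of modes.

Fix two modes and an input letter. Couplings of the two transitions are the images of couplings of the two finite lists of branches. The possible supports of the latter can be listed by linear programming. For each support, the requirement that its pairs of branches give equal outputs and $\mathcal R$-related successors is an algebraic condition on the registers and the real input, provided that $\mathcal R$ is algebraic. Finite unions and universal quantification preserve algebraic sets. Hence $\Phi(\mathcal R)$ is algebraic, and a first-order definition of it can be computed from one of $\mathcal R$.

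Starting from the full relation, the iterates of the monotone map $\Phi$ decrease, so they stabilize. Equality of consecutive iterates is decidable by Tarski's theorem~\cite{Tarski}, and the first repetition is the greatest bisimulation. It remains to check for a coupling of two finitely supported initial distributions, which is again a linear program.
\end{proof}

\section{Trace Equivalence Is Undecidable}\label{sec:undecidable}

This section reduces the halting problem to the failure of trace equivalence. The machine that we construct guesses an execution of a counter program, and every incorrect guess contributes a symmetric distribution to its output.

\subsection{Counter programs without tests}

A \emph{counter program} has finitely many locations, including distinct locations $q_0$ and $q_f$, and two counters that start at zero. Its transitions are labelled by $\inc_j$, $\dec_j$ or $\zero_j$, for $j\in\{1,2\}$. No transition leaves $q_f$. Every other location has either one outgoing $\inc_j$, or one outgoing $\dec_j$ and one outgoing $\zero_j$ for the same $j$.

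A \emph{walk} is a sequence of consecutive transitions starting at $q_0$. It is a \emph{run} if $\dec_j$ is used only when counter $j$ is positive, and $\zero_j$ only when it is zero. At most one run ends at $q_f$, and deciding whether there is one is $\Sigma^0_1$-complete~\cite{Minsky}.

Every walk can be executed over the integers without tests. We use the counters $c_1,c_2$ and an \emph{error} $e$, all initially zero:
\[
\inc_j\colon\ c_j\pe1,\qquad
\dec_j\colon\ c_j\me1,\qquad
\zero_j\colon\ e\pe c_j,\ \ c_j:=0 .
\]
For a walk $\tau_1\cdots\tau_n$, let $e_t$ be the error after $t$ steps. Let $\gamma_t$ be the value of $c_j$ just before step $t$ if $\tau_t$ is labelled by $\dec_j$, and let $\gamma_t=1$ otherwise.

\begin{lem}\label{lem:run}
A walk of length $n$ is a run if and only if the $2n$ integers $\gamma_t$ and $e_n-t$, for $1\le t\le n$, are all nonzero.
\end{lem}
\begin{proof}
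In a run, each $\gamma_t$ is positive and $e_n=0$. Conversely, suppose that all $\gamma_t$ are nonzero. By induction, the counters stay nonnegative and every decrement is legal. The error is then a sum of nonnegative terms. The quantity $c_1+c_2+e$ grows by at most one at each step, so $0\le e_n\le n$. If $e_n$ differs from $1,\dots,n$, it is zero, and so every $\zero_j$ was applied to a zero counter.
\end{proof}

\subsection{Computing the pad with linear maps}

The coin tossed at step $t$ must be multiplied by $e_n-t$, which depends on later steps. We achieve this by storing the product of each counter with the number of heads so far.

\begin{lem}\label{lem:linear}
There are integer $8\times8$ matrices $G_{\tau,\alpha,\beta}$, indexed by a transition $\tau$ and two bits, an integer column $v_0$ and an integer row $\phi_0$ such that, for every walk $\tau_1\cdots\tau_n$ and all bits $\alpha_t,\beta_t$,
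\[
\phi_0\,G_{\tau_n,\alpha_n,\beta_n}\cdots G_{\tau_1,\alpha_1,\beta_1}\,v_0=S\,(4R+1),
\]
where
\[
S=(-1)^{\sum_t(\alpha_t+\beta_t)}\qquad\text{and}\qquad R=\sum_{t=1}^n\bigl(\alpha_t\gamma_t+\beta_t(e_n-t)\bigr).
\]
\end{lem}
\begin{proof}
Name the coordinates $(o,g,c_1,c_2,k,k_1,k_2,r)$. Let $v_0=(1,0,\dots,0)$, and let $\phi_0$ compute $4r+o$. The matrix $G_{\tau,\alpha,\beta}$ performs the following linear assignments, in order.
\begin{enumerate}
\item If $\tau$ is labelled by $\dec_j$, then $r\pe\alpha c_j$. Otherwise, $r\pe\alpha o$.
\item According to the label of $\tau$:
\begin{align*}
\inc_j\colon\quad&c_j\pe o,\quad k_j\pe k;\\
\dec_j\colon\quad&c_j\me o,\quad k_j\me k;\\
\zero_j\colon\quad&g\pe c_j,\quad r\pe k_j,\quad c_j:=0,\quad k_j:=0.
\end{align*}
\item $g\me o$.
\item $k\pe\beta o$, \ $k_1\pe\beta c_1$, \ $k_2\pe\beta c_2$, \ $r\pe\beta g$.
\item Multiply all coordinates by $(-1)^{\alpha+\beta}$.
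\end{enumerate}
The last assignment commutes with all the others and contributes the factor $S$, so we omit it. We claim that, after $t$ steps, $o=1$, the coordinates $c_1,c_2$ hold the counters, and
\[
g=e_t-t,\qquad k=\sum_{s\le t}\beta_s,\qquad k_j=kc_j,\qquad r=\sum_{s\le t}\bigl(\alpha_s\gamma_s+\beta_s(e_t-s)\bigr).
\]
This holds for $t=0$. At step $t$, assignment (1) adds $\alpha_t\gamma_t$ to $r$. Assignment (2) updates the counters and preserves $k_j=kc_j$. If it increases the error by $c_j$, then $\sum_{s<t}\beta_s(e-s)$ must increase by $kc_j$, and this is the amount added to $r$. After (3) we have $g=e_t-t$. Finally, (4) adds $\beta_t(e_t-t)$ to $r$ and $\beta_t$ to $k$, and it preserves $k_j=kc_j$. The claim for $t=n$ is the statement.
\end{proof}

\begin{thm}[Undecidability]\label{thm:undecidable}
Given integer square matrices $A_0,A_1$, an integer column $v$ and an integer row $\phi$, consider the process
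\[
Y_n=\phi\,A_{b_n}\cdots A_{b_1}v\qquad(n\ge1),
\]
where the $b_t$ are independent fair bits. Each of the following problems is $\Pi^0_1$-complete.
\begin{enumerate}
\item Do $Y_n$ and $-Y_n$ have the same law for every $n$?
\item Do the processes $(Y_n)_n$ and $(-Y_n)_n$ have the same law?
\item Are two given switching machines trace equivalent?
\end{enumerate}
\end{thm}
\begin{proof}
All three are in $\Pi^0_1$, since each finite running time can be checked; for (3), this is Corollary~\ref{cor:bounded}. Problem (2) is a special case of (3): take the machine without inputs that sends $x$ to $(A_bx,\phi A_bx)$ for a fair bit $b$, and start it at $v$ and at $-v$. It remains to prove hardness of (1) and (2).

Fix a counter program. Let $V$ be the direct sum of one copy of $\R^8$ for each location. For a transition $\tau$ from $q$ to $q'$, let $\bar G_{\tau,\alpha,\beta}$ send the block of $q$ to the block of $q'$ by $G_{\tau,\alpha,\beta}$, and send all other blocks to zero. Add dummy transitions with zero matrices until the number of transitions is a power of two, $2^h$. Let $\bar v$ be $v_0$ in the block of $q_0$. Let $\bar\phi$ be $\phi_0$ on the block of $q_f$ and zero on the others. Choose the triples $(\tau_t,\alpha_t,\beta_t)$ independently and uniformly, and put
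\[
\bar Y_n=\bar\phi\,\bar G_{\tau_n,\alpha_n,\beta_n}\cdots\bar G_{\tau_1,\alpha_1,\beta_1}\bar v .
\]

Condition on $\tau_1,\dots,\tau_n$. If they do not form a walk ending at $q_f$, then $\bar Y_n=0$. If they do, then $\bar Y_n=S(4R+1)$ by Lemma~\ref{lem:linear}. The map $(S,R)\mapsto S(4R+1)$ is injective, as the residue modulo $4$ determines $S$, and negating the value corresponds to negating $S$. By Lemmas~\ref{lem:parity} and~\ref{lem:run}, the conditional law of $\bar Y_n$ is therefore symmetric unless $\tau_1\cdots\tau_n$ is a run ending at $q_f$, in which case it is not symmetric.

There is at most one such run. Hence, if the program does not halt, every $\bar Y_n$ is symmetric. If it halts after $n$ steps, then exactly one of the conditional laws is asymmetric, so $\bar Y_n$ is not symmetric, while the laws at all other times are.

No transition leaves $q_f$, so at most one of the values $\bar Y_n$ is nonzero in any sample. For $y\neq0$ and $t\le n$, the probability that $(\bar Y_1,\dots,\bar Y_n)$ has $y$ in position $t$ and zeros elsewhere is thus $\Pr(\bar Y_t=y)$. It follows that the process is symmetric in law exactly when each $\bar Y_n$ is.

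Finally, we toss one coin at a time. Put $H=h+2$, and identify the triples $(\tau,\alpha,\beta)$ with binary words of length $H$. Take one copy $V_\nu$ of $V$ for each binary word $\nu$ of length less than $H$. Let $A_b$ send $V_\nu$ identically to $V_{\nu b}$ when $|\nu|<H-1$, and send it to $V_\varepsilon$ by $\bar G_{\nu b}$ when $|\nu|=H-1$. Let $v$ be $\bar v$ in $V_\varepsilon$, and let $\phi$ be $\bar\phi$ on $V_\varepsilon$ and zero elsewhere. Then $Y_{Hn}=\bar Y_n$, and the output is zero at all other times. So (1) and (2) both hold exactly when the program does not halt.
\end{proof}

\subsection{Consequences}

A \emph{stochastic homomorphism} from $(U,i,f)$ to $(U',i',f')$ is a switching kernel $h\colon U\to U'$ such that $h\circ i=i'$ and $(h\otimes\mathsf{id})\circ f=f'\circ(h\otimes\mathsf{id})$. It preserves traces: move $h$ along a finite execution, and discard it at the end. Zig-zags of stochastic homomorphisms are the \emph{monoidal bisimilarity} mentioned in~\cite{BDR}; they express uniformity of feedback along arbitrary local effects.

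\begin{cor}[No effective axiomatization]\label{cor:axioms}
No proof system with a recursively enumerable set of theorems is sound and complete for trace equivalence of switching machines. In particular, some trace equivalent machines are not connected by any finite zig-zag of stochastic homomorphisms, even through switching machines with real coefficients.
\end{cor}
\begin{proof}
A $\Pi^0_1$-complete set is not recursively enumerable. For the second statement, fix the length of a zig-zag and the shapes of its machines and homomorphisms. By the criterion in the proof of Corollary~\ref{cor:bounded}, the existence of suitable coefficients is a first-order sentence over the real field, which is decidable~\cite{Tarski}. Thus, connectedness by zig-zags is recursively enumerable. It is contained in trace equivalence, so the inclusion is strict.
\end{proof}

\begin{cor}\label{cor:horizon}
The function $\hor$ is not bounded by any computable function.
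\end{cor}
\begin{proof}
Such a bound would decide trace equivalence, by Corollary~\ref{cor:bounded}.
\end{proof}

\begin{cor}[Stable and noisy machines]\label{cor:robust}
The following problems are undecidable.
\begin{enumerate}
\item Trace equivalence of switching machines whose register updates are contractions and whose output carries independent standard Gaussian noise.
\item Given finitely many contracting rational affine maps with rational probabilities, and a row $\phi$, whether $\phi X$ is symmetric in law, where $X$ follows the stationary distribution of the random iteration.
\end{enumerate}
\end{cor}
\begin{proof}
Take the instances built in Theorem~\ref{thm:undecidable}, and a rational $\rho>0$ such that both $\rho A_b$ are contractions. Replacing $A_b$ by $\rho A_b$ multiplies $Y_n$ by $\rho^n$. Adding independent Gaussian noise to the outputs multiplies their joint characteristic function by a function without zeros. Neither change affects trace equivalence, which proves (1).

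For (2), use the maps $\rho A_0$ and $\rho A_1$ with probability $\frac14$ each, and the constant map $v$ with probability $\frac12$. The stationary law of $\phi X$ is $\sum_{n\ge0}2^{-n-1}\,\mathrm{law}(\rho^nY_n)$, where $Y_0=\phi v=0$. All summands are symmetric if the program does not halt, and all but exactly one are symmetric if it does.
\end{proof}

\begin{rem}[Secrecy]
Let a secret bit choose between the initial states $v$ and $-v$. The two machines are trace equivalent exactly when the output stream is independent of the secret. Perfect secrecy is therefore undecidable for test-free linear programs with one coin.
\end{rem}

\section{Overt Machines}\label{sec:overt}

In the proof of Lemma~\ref{lem:linear}, hidden coins multiply registers. This section shows that trace equivalence becomes decidable when they cannot do so, and determines its complexity.

We write $\mathsf{Ack}$ for the Ackermann function. The class \Ack{} consists of the problems decidable in time $\mathsf{Ack}(p(n))$ for some primitive recursive $p$, and hardness refers to primitive recursive reductions~\cite{Schmitz}. We use two known results.
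\begin{itemize}
\item \emph{Controlled bad sequences}~\cite{FFSS,Schmitz}. For each primitive recursive $f$ there is a primitive recursive $p$ with the following property. Let $\alpha_0,\alpha_1,\dots$ be a sequence in $\N^D$ such that the entries of $\alpha_n$ are at most $f(n+\kappa)$, and such that $\alpha_i\le\alpha_j$ fails whenever $i<j$. Then its length is at most $\mathsf{Ack}(p(D+\kappa))$.
\item \emph{Reset programs}~\cite{Schnoebelen,Schmitz}. Consider nondeterministic programs with finitely many counters over $\N$, initially zero, whose transitions increment a counter, decrement a positive counter, or reset a counter. Reachability of a given location is \Ack-hard.
\end{itemize}

\subsection{Computing traces backwards}

For an overt machine, the dependence of the transform on the registers is the same along all paths with the same letters. It can be taken out of the sum.

\begin{lem}\label{lem:backward}
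Let $M$ be overt. Fix a word $w$, real inputs $u$, and an argument $\xi$. There are $\zeta\in\R^d$ and $F\in\G^Q$ such that the transform of the trace of $M$, started at the state $(q,x)$, is $z^{\langle\zeta,x\rangle}F(q)$.

For the empty word, $\zeta=0$ and $F(q)=1$ for all $q$. Prepending a tick with letters $(a,b)$, real input $u_1$ and argument $\xi_1$ changes $(\zeta,F)$ into $(\zeta',F')$, where
\[
\theta=(\zeta,\xi_1),\qquad L_{a,b}^{\mathsf T}\theta=(\zeta',\eta),\qquad
F'(q)=\sum p\;z^{\langle\eta,u_1\rangle+\langle\theta,m\rangle+\frac12\langle\theta,\Sigma\theta\rangle}F(q').
\]
The sum ranges over the branches $(p,q',b,L_{a,b},m,\Sigma)$ at $(q,a)$ that write $b$. The transform of $\Tr_w(M)(u)$ at $\xi$ is
\[
\sum p\;z^{\langle\zeta,m\rangle+\frac12\langle\zeta,\Sigma\zeta\rangle}F(q),
\]
summed over the initial branches $(p,q,m,\Sigma)$.
\end{lem}
\begin{proof}
The exponent that a path contributes to the transform is $\log\mathbb E\exp\langle\xi,y\rangle$, where $y$ lists the real outputs along it. We show by induction that this exponent is $\langle\zeta,x\rangle+C$, with $C$ depending on the path but not on $x$. Prepend a branch, and let $(x',y_1)$ be its result, which has law $\Gauss(L_{a,b}(x,u_1)+m,\Sigma)$. By conditioning on $(x',y_1)$, the new exponent is
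\[
\log\mathbb E\exp\langle\theta,(x',y_1)\rangle+C
=\langle\zeta',x\rangle+\langle\eta,u_1\rangle+\langle\theta,m\rangle+\tfrac12\langle\theta,\Sigma\theta\rangle+C .
\]
The vector $\zeta'$ does not depend on the branch, since $M$ is overt. Summing over paths gives the formula for $F'$. The initial branches are treated in the same way.
\end{proof}

Given two overt machines of size at most $\kappa$, we run these recursions side by side. Write $s=(\zeta^1,\zeta^2)\in\R^D$ and $F=(F^1,F^2)\in\G^N$, where $D,N\le2\kappa$. A tick with letters $\sigma=(a,b)$ and parameters $\omega=(u_1,\xi_1)$ acts by
\[
(s,F)\longmapsto\bigl(\lambda_\sigma(s,\omega),\ T_\sigma(s,\omega)F\bigr).
\]
Here $\lambda_\sigma$ is linear, and $T_\sigma$ is a matrix of exponential sums with constant coefficients and exponents of degree at most two. The difference of the two transforms is $\iota(s)F$, for a row $\iota(s)$ of exponential sums of the same kind. The recursion starts at $(0,\mathbf 1)$, where $\mathbf 1$ is the column of ones.

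\begin{defi}[Spaces of tests]
For $s\in\R^D$, define subspaces $V_n(s)$ of the row space $\K^N$ by
\begin{equation}\label{eq:tests}
V_0(s)=\K\,\iota(s),\qquad
V_{n+1}(s)=V_0(s)+\sum_{\sigma,\omega}V_n\bigl(\lambda_\sigma(s,\omega)\bigr)\,T_\sigma(s,\omega).
\end{equation}
\end{defi}

Unfolding the definition, $V_n(s)$ is spanned by the rows
\begin{equation}\label{eq:rows}
\iota(s_t)\,T_{\sigma_t}(s_{t-1},\omega_t)\cdots T_{\sigma_1}(s_0,\omega_1),
\qquad t\le n,\quad s_0=s,\quad s_j=\lambda_{\sigma_j}(s_{j-1},\omega_j).
\end{equation}
In particular, $V_n(s)\subseteq V_{n+1}(s)$. By Lemmas~\ref{lem:transform} and~\ref{lem:backward}, the machines agree up to $n$ exactly when every row of $V_n(0)$ annihilates $\mathbf 1$.

\subsection{The upper bound}

For each $s$, the chain $V_n(s)$ can grow at most $N$ times. We need it to stop at all $s$ simultaneously, so we study the sets on which its dimension is small.

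\begin{lem}\label{lem:rank}
There is a fixed elementary function $f$ such that the set
\[
Z_n=\{(s,r)\in\R^D\times\{0,\dots,N-1\}\mid\dim V_n(s)\le r\}\subseteq\R^{D+1}
\]
is the zero set of a real polynomial $h_n$ of degree at most $f(n+\kappa)$.
\end{lem}
\begin{proof}
We have $\dim V_n(s)\le r$ exactly when, for every choice of $r+1$ rows of the form~\eqref{eq:rows}, all minors of order $r+1$ vanish. Fix the letters of these rows, and treat their parameters $\omega_j$ as variables, separately for each row. There are finitely many choices of letters.

Each entry of a row is an exponential sum with at most $\kappa^{n+1}$ terms, one for each path. Its exponents have degree at most two, because every $s_j$ is linear in $s$ and the parameters. Each minor is then an exponential sum with at most $J=N!\,\kappa^{(n+1)N}$ terms, again with exponents of degree at most two. By Lemma~\ref{lem:zeros}, it vanishes for all parameters exactly on the zero set of a polynomial in $s$ of degree at most $8J^J$.

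Let $h_{n,r}(s)$ be the sum of the squares of these polynomials, and put
\[
h_n(s,x)=\prod_{r=0}^{N-1}\bigl(h_{n,r}(s)+(x-r)^2\bigr).
\]
Its zero set is $Z_n$, and its degree is at most $16NJ^J$.
\end{proof}

\begin{prop}\label{prop:upper}
There is a primitive recursive $p$ such that any two overt machines of size at most $\kappa$ that agree up to $\mathsf{Ack}(p(\kappa))$ are trace equivalent.
\end{prop}
\begin{proof}
The sets $Z_n$ decrease. If $Z_n=Z_{n+1}$, then $V_n(s)$ and $V_{n+1}(s)$ have the same dimension, and so are equal, for every $s$. By~\eqref{eq:tests}, all later spaces are equal to them as well. In that case, agreement up to $n$ implies trace equivalence. It remains to bound the number of initial strict inclusions $Z_0\supsetneq Z_1\supsetneq\cdots$.

Let $\mathcal I_n$ be the ideal of all real polynomials that vanish on $Z_n$, and fix a monomial order that refines total degree. If $Z_n\supsetneq Z_{n+1}$, then $h_{n+1}\in\mathcal I_{n+1}\setminus\mathcal I_n$. Reduce $h_{n+1}$ modulo a Gröbner basis of $\mathcal I_n$. The remainder is a nonzero element of $\mathcal I_{n+1}$ of degree at most $f(n+1+\kappa)$. Its leading exponent $\alpha_n\in\N^{D+1}$ is not the leading exponent of any element of $\mathcal I_n$.

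For $i<j$, the vector $\alpha_i$ is a leading exponent of $\mathcal I_{i+1}\subseteq\mathcal I_j$, and so is every vector above it. Hence $\alpha_i\le\alpha_j$ fails. The $\alpha_n$ thus form a controlled bad sequence in dimension at most $2\kappa+1$, and the cited bound applies.
\end{proof}

\subsection{The lower bound}

An overt machine cannot multiply a register by a hidden coin. It can, however, add a coin to its registers and let later visible matrices act on it. Reading an execution in reverse order turns this into a disequality test.

\begin{prop}\label{prop:lower}
Trace equivalence of atomic overt machines is \Ack-hard.
\end{prop}
\begin{proof}
Take a reset program with $C$ counters and a target location. Add a loop $\mathsf{acc}$ at the target that leaves the counters unchanged. Let $V$ have one block $\R^{1+C}$ for each location, and encode a configuration $(q,c)$ as the vector $(1,c)$ in the block of $q$. Let $s_0$ encode the initial configuration.

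For each transition $\tau$, let $N_\tau$ be the linear map that applies the update of $\tau$ to its source block, places the result in its target block, and sends all other blocks to zero. Let $g_\tau\in V$ be the unit vector in the source block that selects counter $j$ if $\tau$ decrements $j$, and selects the constant coordinate otherwise. The inner product of $g_\tau$ with the encoding of a configuration is nonzero exactly when $\tau$ is enabled there. By induction, a sequence $\tau_1\cdots\tau_n$ is a run exactly when all the integers
\[
\gamma_t=\langle g_{\tau_t},\,N_{\tau_{t-1}}\cdots N_{\tau_1}s_0\rangle
\]
are nonzero.

We define two machines $M_0$ and $M_1$. Their input letters are the transitions and a symbol $\#$. Their output letters are $0$, $1$ and $\bot$, and they have one real output. Their modes are $\mathsf{start}$, $0$, $1$ and $\mathsf{stop}$. They begin in mode $\mathsf{start}$ with registers $x=0\in V$. The machine $M_i$ behaves as follows.
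\begin{itemize}
\item On a transition $\tau$ in mode $j\in\{0,1\}$, it tosses a fair bit $\beta$, sets $x:=N_\tau^{\mathsf T}x+\beta g_\tau$, moves to mode $j+\beta \bmod 2$, and writes $(\bot,0)$. On $\mathsf{acc}$ in mode $\mathsf{start}$, it does the same with $j=0$.
\item On $\#$ in mode $j\in\{0,1\}$, it writes $(i+j\bmod2,\ \langle s_0,x\rangle)$, sets $x:=0$, and moves to $\mathsf{stop}$.
\item In all other cases, it writes $(\bot,0)$ and moves to $\mathsf{stop}$. It sets $x:=N_\tau^{\mathsf T}x$ on a transition $\tau$, and $x:=0$ on $\#$.
\end{itemize}
The linear parts depend only on the letters, so both machines are overt.

An output other than $(\bot,0)$ occurs only if the input begins with $\tau_n\cdots\tau_1\#$ for transitions $\tau_t$ with $\tau_n=\mathsf{acc}$, and then it occurs only at this $\#$. Let $\beta_t$ be the bit tossed on reading $\tau_t$. The registers at that point are
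\[
x=\sum_t\beta_t\,N_{\tau_1}^{\mathsf T}\cdots N_{\tau_{t-1}}^{\mathsf T}g_{\tau_t},
\]
so the output is the pair $\bigl(i+\sum_t\beta_t\bmod2,\ \sum_t\beta_t\gamma_t\bigr)$. By Lemma~\ref{lem:parity}, its law depends on $i$ exactly when all $\gamma_t$ are nonzero. Hence $M_0$ and $M_1$ are trace equivalent exactly when the target is unreachable. The class \Ack{} is closed under complement, which concludes the proof.
\end{proof}

\begin{thm}[Overt machines]\label{thm:overt}
Trace equivalence of overt switching machines is decidable and \Ack-complete.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:upper}, it suffices to check agreement up to $\mathsf{Ack}(p(\kappa))$. By Corollary~\ref{cor:bounded}, this takes time elementary in that number and the length of the input, so the problem is in \Ack. Hardness is Proposition~\ref{prop:lower}.
\end{proof}

\section{Conclusions}

Finite probability and linear algebra each give machines with a decidable trace equivalence, and their combination still has a decidable equality of transitions. We have shown that its trace equivalence is undecidable and has no effective axiomatization, although the registers are never tested. Requiring the linear dynamics to be visible restores decidability, at Ackermannian cost. A complete calculus for the traces of probabilistic dataflow programs with real registers must therefore restrict the programs or use infinitary rules.

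Several questions remain. Our reduction uses singular matrices, and it adds no Gaussian noise to the registers. We do not know whether trace equivalence is decidable when all register updates are invertible, or when all covariances are nondegenerate. Proposition~\ref{prop:bisim} leaves open bisimilarity in the presence of Gaussian noise. Finally, all effects considered here are commutative, and we have not addressed the description of causal processes for non-commutative effects proposed in~\cite{BDR}.

\end{document}
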